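# Treewidth 6 is optimal in the planar graph product structure theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The planar graph product structure theorem states that every planar graph is contained in $H\boxtimes P$ for some planar graph $H$ of treewidth at most 6 and some path $P$. The best known lower bound was 3. We show that 6 is optimal. It remains optimal for non-planar $H$ if the layering is a BFS layering. With no restriction on $H$ or on the layering, treewidth at least 5 is necessary. We also show that the maximum geodesic treewidth of a planar graph is exactly 6, and that bounded geodesic treewidth does not imply product structure.

## 1. Introduction

In the strong product $H\boxtimes P$, two distinct pairs in $V(H)\times V(P)$ are adjacent if they are equal or adjacent in each coordinate. The *row treewidth* of $G$ is the least treewidth of a graph $H$ such that $G\subseteq H\boxtimes P$ for some path $P$ [2]. The *geodesic treewidth* of $G$ is the least treewidth of a graph obtained by partitioning $G$ into shortest paths and contracting each path [6].

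### Previous results

Pilipczuk and Siebertz [7] proved that planar graphs have geodesic treewidth at most 8. Building on this, Dujmović, Joret, Micek, Morin, Ueckerdt and Wood [4] proved the product structure theorem with treewidth 8. The best known version is the following (see also [3, Theorem 1]).

> **Theorem (Ueckerdt, Wood and Yi [8]).** Every planar graph is contained in $H\boxtimes P$ for some planar graph $H$ of treewidth at most 6 and some path $P$.

Their proof partitions the graph into vertical paths of a BFS tree, so it also bounds the geodesic treewidth by 6.

The best known lower bound on $\operatorname{tw}(H)$ was 3 [4], and closing the gap is posed as an open problem in [8]. Merker, Scherzer and Schneider [6] found a planar graph of geodesic treewidth at least 5. They asked for the maximum of both parameters on planar graphs, and whether bounded geodesic treewidth implies bounded row treewidth.

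### New results

An *$H$-partition* of $G$ is a partition of $V(G)$ whose parts are the vertices of $H$, such that every edge of $G$ joins equal or adjacent parts. A *layering* is a map $L:V(G)\to\mathbb Z$ that changes by at most 1 along each edge. It is a *BFS layering* if, up to an additive constant, it is the distance from some vertex.

A partition is *layered* if, for some layering, each part has at most one vertex in each layer. Such parts need not be connected. An embedding $G\subseteq H\boxtimes P$ gives a layered $H$-partition, after unused vertices of $H$ are deleted. A partition is *geodesic* if each part is the vertex set of a shortest path.

**Theorem 1.** *There is a planar graph $G$ such that every layered or geodesic $H$-partition of $G$ satisfies the following.*

* *(a) $\operatorname{tw}(H)\ge5$.*
* *(b) If $H$ is planar, then $\operatorname{tw}(H)\ge6$.*
* *(c) If the partition is layered with respect to a BFS layering, then $\operatorname{tw}(H)\ge6$.*

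Contracting paths preserves planarity, so together with [8] this gives:

**Corollary 2.** *The bound 6 in the theorem of Ueckerdt, Wood and Yi is optimal. The maximum geodesic treewidth of a planar graph is exactly 6. The maximum row treewidth of a planar graph is 5 or 6.*

We do not decide between 5 and 6 in the last statement. A bound of 5 would require both a non-planar $H$ and a layering that is not BFS.

The *layered treewidth* of $G$ is the least $p$ such that, for some layering and some tree-decomposition, each bag has at most $p$ vertices in each layer [5]. It is at most the row treewidth plus one.

**Theorem 3.** *Graphs of geodesic treewidth at most 2 have unbounded layered treewidth, and hence unbounded row treewidth.*

The value 2 is optimal, since geodesic treewidth 1 implies row treewidth at most 7 [6].

### Outline of the proof of Theorem 1

The graph contains a long band between two vertices $s$ and $q$, and a short path joins the two ends of the band. A bag that cuts this ring must contain the parts of $s$ and $q$, and each cut across the band costs two further parts. This leads to (a) and (c).

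When $H$ is planar, these cuts become 5-cycles of $H$. We show that two such cycles in a common bag force a copy of $K_{1,3}$ into a single part, which is impossible. The use of $K_{1,3}$ is adapted from the attachments in [6, Section 6].

## 2. Preliminaries

We use two standard facts about triangulations and one theorem.

* **(F1, Hex lemma.)** Split the boundary cycle of a triangulated disc into four nonempty disjoint paths $J_1,\dots,J_4$, in cyclic order. For every black and white colouring of the vertices, there is a black $J_1$–$J_3$ path or a white $J_2$–$J_4$ path.
* **(F2.)** In a plane triangulation, a minimal vertex set separating two given vertices induces a cycle, and the two vertices lie on opposite sides of it.
* **(F3, Biedl and Ruiz Velázquez [1].)** Every planar graph $H$ on at least three vertices is a spanning subgraph of a planar triangulation of treewidth at most $\max\{3,\operatorname{tw}(H)\}$.

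Given an $H$-partition of $G$, we identify a set of parts with its union when we say that it contains, separates or is avoided by something in $G$. A connected subgraph of $G$ has a connected image in $H$. So if it avoids the adhesion set of an edge in a tree-decomposition of $H$, it lies on one side of that edge. Likewise, if $H$ is plane and the subgraph avoids a cycle of $H$, it lies on one side of that cycle.

## 3. The graph

Put $\ell=21$ and $k=53$. Let $n$ be a sufficiently large even integer, and let $N$ be sufficiently large in terms of $n$.

**The tree $R$.** The root is $s$. Every vertex of depth 0, 1 or 2 has $n$ children. Every vertex $c$ of depth 3 has one child $m$, and $m$ has two children $z',z''$, which are leaves. We call $\{c,m,z',z''\}$ a *claw*. The vertices of $R$ are called *nodes*.

**The skeleton $K$.** For each child $t$ of $s$, draw the subtree rooted at $t$ with its leaves on a horizontal segment and its other vertices below the segment. Draw $s$ above the segment, with the edge $st$ passing around one end. The drawings for different $t$ share only $s$. In each drawing, add:

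* an edge between each two consecutive leaves;
* an edge from each leaf to $s$, called its *rung*;
* an edge from each leaf to its ancestor of depth 2, called its *tie*;
* an edge from each leaf to its ancestor of depth 3.

This gives a plane graph in which the following triangles are faces:

* $sxy$, for consecutive leaves $x,y$ (the *upper faces*);
* $qcz'$, $cmz'$, $mz'z''$, $cmz''$ and $qcz''$, for each claw, where $q$ is the parent of $c$;
* $qxy$, for consecutive leaves $x,y$ in different claws with the same ancestor $q$ of depth 2.

Add further edges to obtain a simple plane triangulation $K$.

**The graph $G$.** Start with the nodes. In each face of $K$, add a centre and join it to the three nodes of the face by paths of length $\ell$. For each edge $uv$ of $K$, we now have two $u$–$v$ paths of length $2\ell$, through the centres of its two faces. Between them draw new internally disjoint $u$–$v$ paths of length $2\ell$, called the *columns* of $uv$. A tie gets $N$ columns, and every other edge gets $n$.

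Let $x_0\dots x_{2\ell}$ and $y_0\dots y_{2\ell}$ be consecutive paths among these columns and the two paths through the centres. Triangulate the region between them by adding the edges $x_iy_i$ for $1\le i\le 2\ell-1$ and $x_iy_{i+1}$ for $1\le i\le2\ell-2$. There is one exception: if $uv\in E(R)$, then between its two middle columns we draw only the edge $uv$.

This defines the planar graph $G$. Its nodes induce $R$. The *strip* of an edge of $K$ is the set of non-nodes on its columns and on its two paths through the centres. From now on, "column" means the interior of that path.

Every non-node has degree at most 9. Every vertex is within distance $\ell$ of a node, and every node is within distance 5 of $s$.

A *link* is a path between two distinct nodes whose interior is nonempty and contains no node. **Every link has length at least $2\ell$.** To see this, note that each non-node lies on one of the paths of length $2\ell$ above. Call its distance along that path to the nearer end its *height*. If the height is less than $\ell$, call that end its *owner*. Adjacent non-nodes have heights differing by at most 1, and have the same owner if both heights are less than $\ell$. So a link must reach height $\ell$.

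## 4. Parts and links

Until the end of Section 8, fix a layered or geodesic $H$-partition of $G$. A link is *in* a set $\mathcal A$ of parts if its interior is contained in their union.

A *frame* for $\mathcal A$ is a choice of columns that avoid $\mathcal A$. It consists of one column for each edge of $K$ outside $R$, and two columns for each edge of $R$, one on either side of that edge. In a frame, each face of $K$ corresponds to a triangulated disc bounded by three columns and three nodes. We call this disc its *cell*. Links in $\mathcal A$ that lie in different cells have disjoint interiors.

For a leaf $z$, we write $\omega(z)$ and $\tau(z)$ for the frame columns of its rung and its tie.

**Lemma 4.** *Fix a frame for $\mathcal A$, and consider two columns bounding a cell, with common end $u$. Either they are joined in the cell by a path of non-nodes avoiding $\mathcal A$, or the cell contains a link in $\mathcal A$ starting at $u$. The same holds for the disc between two columns of one rung that avoid $\mathcal A$.*

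*Proof.* Colour the nodes and the vertices of $\mathcal A$ black, and all other vertices white. Apply (F1) with $J_1=\{u\}$ and with the two columns as $J_2,J_4$. The only black boundary vertices are nodes, and no edge of the disc joins two nodes. So a black $J_1$–$J_3$ path contains a link starting at $u$. ∎

**Lemma 5.**

1. *Each part has at most $k$ vertices, and no part contains a claw.*
2. *No link is in a single part. Each part contains at most two designated connected sets of non-nodes, called its* sites, *such that a link in two parts meets a site of each.*
3. *Let $\mathcal A$ consist of at most three parts, none containing $s$, and fix a frame for $\mathcal A$. If two different cells contain links in $\mathcal A$ starting at $s$, then no third cell contains a link in $\mathcal A$.*

*Proof.* Suppose first that the partition is layered, and normalise so that $L(s)=0$. All layers lie in $[-26,26]$, and a claw occupies at most three layers. This gives (1).

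A link in at most three parts has at least 41 internal vertices, of which at most 39 lie in layers $-6,\dots,6$. Its ends lie in layers $-5,\dots,5$. Hence

$$\text{a link in at most three parts has two vertices in layer }6\text{ or two in layer }-6.\tag{1}$$

Take as the sites of a part its vertices in layers $6$ and $-6$. This gives (2). Three links with disjoint interiors would put four vertices of $\mathcal A$ into one layer, which gives (3).

Now suppose that the partition is geodesic. The diameter of $G$ is at most 52, and shortest paths are induced. This gives (1).

The interior of a link is a path of length at least 40 whose ends are at distance at most 12. So no link is in a single part. Consequently the nodes of a part are consecutive on its path. Deleting them leaves at most two subpaths, which we take as the sites. This gives (2).

For (3), let $A\in\mathcal A$ contain the first internal vertex of a link starting at $s$. If $A$ contained a node, then following $A$ from that vertex to the nearest node would give a link from $s$ in $A$ alone. So $A$ contains no node. Being connected, it lies inside one cell. The two given links therefore confine two parts of $\mathcal A$ to their cells, and a link in a third cell would be in a single part. ∎

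In particular, every set of at most ten parts has a frame.

## 5. A clean region

When proving (b), we use (F3) to assume that $H$ is a plane triangulation. We write $S,T,Q,Q^\pm,Z$ for the parts containing the nodes $s,t,q,q^\pm,z$.

The *zone* of a node $v\ne s$ consists of its descendants, including $v$, and the strips of all edges of $K$ incident with them. Each vertex lies in the zones of at most three nodes of any given depth. Since $n$ is large, we can make the following choices in order.

**Choice of $t$.** Choose a child $t$ of $s$ whose zone avoids $S$.

In case (c), normalise so that $L(s)=0$. The vertices with $L\le-6$ form a possibly empty ball containing no node, so there are at most $9^\ell$ of them. In this case we also require the zone of $t$ to avoid them.

**Choice of $q^-,q,q^+$.** Choose $5k$ consecutive children of $t$ whose zones avoid $T$. Five of them lie in distinct parts. Choose three of these five, and call them $q^-,q,q^+$ from left to right.

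In case (b), order the neighbours of $T$ clockwise, starting at $S$. Every sequence of five distinct numbers has a monotone subsequence of length three. So we can arrange that $Q$ lies between $Q^-$ and $Q^+$ in this order. By the Jordan curve theorem,

$$\text{every }S\text{–}Q\text{ path in }H-T\text{ meets every }Q^-\text{–}Q^+\text{ path in }H-T.\tag{2}$$

**The ring.** Choose leaves $z^-$ and $z^+$, descending from $q^-$ and $q^+$, whose claws avoid $Q$. Let $F$ be the set of nine nodes on the $z^-$–$z^+$ path of $R$. It avoids $S$ and $Q$, and meets $T$ only in $t$.

Let $U$ be the union of the strips of all edges of the upper faces between $z^-$ and $z^+$. It avoids $S$ and $T$, and its size is bounded in terms of $n$ alone. Each rung column in $U$ divides $U$ into a left and a right portion. A *crossing* is a link that starts at $s$ and lies in the cell of one of these upper faces.

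**Clean leaves.** A part is *bad* if it is $S$ or $Q$, meets $F$, or contains a neighbour in $G$ of a non-node of $Q$. All other parts are *good*. There are at most $11+9k$ bad parts, and they include $T,Q^-,Q^+$.

Choose $8k$ consecutive children of $q$ whose zones meet only good parts. Their $16k$ leaves are called *clean*.

**Lemma 6.** *Let $\mathcal A$ be a set of good parts, and fix a frame for $\mathcal A\cup\{Q\}$. Let $x,y$ be leaves with $z^-\le x<y\le z^+$ in the left-to-right order. Suppose that there is no crossing in $\mathcal A$ between $\omega(x)$ and $\omega(y)$. Then these columns are joined by a path in $U$ avoiding $\mathcal A\cup\{S,T,Q\}$. If $x$ and $y$ are clean, the path can be chosen to avoid all bad parts as well.*

*Proof.* Suppose that a link in $\mathcal A\cup\{Q\}$ has an internal vertex in $Q$. It is not in $Q$ alone, so some part of $\mathcal A$ contains a neighbour of a non-node of $Q$. That part would be bad. Hence every link in $\mathcal A\cup\{Q\}$ is in $\mathcal A$.

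Now apply Lemma 4, with $u=s$, to each upper cell between $x$ and $y$. If $x$ and $y$ are clean, all non-nodes of these cells lie in good parts. ∎

**Lemma 7.** *Let $\Sigma$ be a set of parts containing $S$ and $Q$, and fix a frame for it. Suppose that $\Sigma$ separates $\omega(x)$ from $\omega(y)$ in $G$, where $x<y$ are clean leaves.*

1. *The good parts of $\Sigma$ contain a crossing between $\omega(x)$ and $\omega(y)$. In particular, $\Sigma$ has at least two good parts.*
2. *If all parts of $\Sigma\setminus\{S,Q\}$ are good, they also contain a crossing to the left of $\omega(x)$ or to the right of $\omega(y)$.*

*Proof.* The first statement follows from Lemmas 6 and 5(2). If the second fails, Lemma 6 joins $\omega(x)$ to $\omega(z^-)$ and $\omega(y)$ to $\omega(z^+)$, avoiding $\Sigma$. The path on $F$ also avoids $\Sigma$, and completes a connection from $\omega(x)$ to $\omega(y)$. ∎

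**Batches.** For each clean leaf $z$, fix $10k+1$ consecutive columns of its rung that avoid its own part $Z$. We call them the *batch* of $z$. All frames below are for at most ten parts, and we always choose $\omega(z)$ from the batch.

**Lemma 8.** *If $\Sigma$ has at most two good parts, then all columns in the batch of $z$ that avoid $\Sigma$ lie in one component of $G-\Sigma$.*

*Proof.* If $Z\notin\Sigma$, they are joined through $z$. Otherwise the non-nodes in the disc between two such columns meet at most one part of $\Sigma$. Apply Lemmas 4 and 5(2). ∎

**The tree-decomposition.** Suppose that $H$ has a tree-decomposition of width at most $w$, where $w=4$ in case (a) and $w=5$ in cases (b) and (c). We may assume that no bag is contained in a neighbouring bag. Then every adhesion set has at most $w$ parts.

Let $\mathcal T$ be the subtree of bags containing both $S$ and $Q$. It is nonempty. Otherwise some adhesion set containing neither $S$ nor $Q$ would separate them. But for a frame for that set and a clean leaf $x$ outside it, the path $s,\omega(x),x,\tau(x),q$ avoids it.

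We will use the following observation.

> **(O)** Let $Y$ be a bag of $\mathcal T$, fix a frame for $Y$, and let $x$ be a clean leaf outside $Y$. Then the path $\omega(x),x,\tau(x)$ lies beyond a single tree edge at $Y$, and this edge belongs to $\mathcal T$.

Indeed, this path is connected and avoids $Y$. It has neighbours in both $S$ and $Q$, so both belong to the adhesion set of that edge.

## 6. Proof of Theorem 1(a)

Here each adhesion set of $\mathcal T$ has at most two parts besides $S$ and $Q$.

Fix a clean leaf $z$. Orient each edge of $\mathcal T$ towards the side containing those columns in the batch of $z$ that avoid its adhesion set. This is well defined by Lemma 8. No two edges point away from each other, because some column of the batch avoids both adhesion sets. So all edges point towards one bag $Y_z$. By (O), this bag contains $z$.

A bag contains at most $5k$ vertices of $G$, and there are $16k$ clean leaves. So there are clean leaves $z_1<z_2<z_3$ whose bags $Y_{z_i}$ are distinct. Let $Y$ be the bag lying on all three tree paths between these bags, and fix a frame for $Y$. For each $i<j$, some edge of $\mathcal T$ at $Y$ separates $Y_{z_i}$ from $Y_{z_j}$. Its adhesion set $\Sigma_{ij}\subseteq Y$ separates $\omega(z_i)$ from $\omega(z_j)$.

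By Lemma 7(1), the good parts of $Y$ contain a crossing between $\omega(z_1)$ and $\omega(z_2)$, and another between $\omega(z_2)$ and $\omega(z_3)$. The same lemma shows that $\Sigma_{13}$ consists of $S$, $Q$ and two good parts. So Lemma 7(2) gives a third crossing, to the left of $\omega(z_1)$ or to the right of $\omega(z_3)$.

These crossings lie in three different cells, and $Y$ has at most three good parts. This contradicts Lemma 5(3). ∎

## 7. Width 5, and the proof of Theorem 1(c)

Now let $w=5$. Call an edge of $\mathcal T$, and its adhesion set, *splitting* if two clean leaves outside the adhesion set lie on different sides of the edge. In both remaining cases we will verify:

> **(†)** Every splitting adhesion set consists of $S$, $Q$, two good parts and one further bad part.

Call a clean leaf *inner* if there are more than $6k$ clean leaves on each side of it.

**Lemma 9.** *Assume (†), and let $z$ be an inner leaf. There are a bag $Y$ of $\mathcal T$, clean leaves $x<z<y$, and splitting edges $e_1,e_2$ at $Y$ with the following property. In any frame for $Y$, the columns $\omega(x),\omega(z)$ lie on different sides of $e_1$, and $\omega(z),\omega(y)$ lie on different sides of $e_2$.*

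*Proof.* Orient each splitting edge towards the batch of $z$, using Lemma 8. Orient every other edge of $\mathcal T$ towards the side containing all clean leaves outside its adhesion set. Let $Y$ be a sink.

Since $Y$ contains at most $6k$ vertices of $G$, there are clean leaves $x<z<y$ with $x,y$ outside $Y$. By (O), each of $x,y$ lies beyond an edge of $\mathcal T$ at $Y$. That edge points towards $Y$. So it is splitting, and $\omega(z)$ lies on its other side. ∎

*Proof of Theorem 1(c).* The zone of $t$ has no vertex in layer $-6$. By (1), every crossing in at most three parts therefore has two vertices in layer 6. So two such crossings in different cells need four parts in total.

A splitting adhesion set has at least two good parts, by Lemma 7(1). If it had no bad part besides $S$ and $Q$, Lemma 7(2) would give two crossings in different cells, within at most three parts. This proves (†).

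Take $Y$ from Lemma 9. By Lemma 7(1), its good parts contain crossings on both sides of $\omega(z)$, each in two parts. So $Y$ has four good parts. It also contains $S$, $Q$ and a further bad part. This contradicts $|Y|\le6$. ∎

## 8. Proof of Theorem 1(b)

Recall that $H$ is a plane triangulation. In this section, adjacency of parts means adjacency in $H$.

**Step 1.** *The parts $S$ and $Q$ are not adjacent, and no good part is adjacent to both. The part of a clean leaf is not adjacent to $S$.*

Let $A$ be any good part. No link is in $A$ alone. So Lemma 6, together with $F\setminus\{t\}$, gives a $q^-$–$q^+$ path $J_A$ in $U\cup F$ that avoids $A,S,T,Q$. By (2), neither $SQ$ nor $SAQ$ is a path of $H$.

Now let $z$ be a clean leaf, and suppose that $Z$ is adjacent to $S$. Since $N>k|U\cup F|$, some column of the tie of $z$ avoids every part that meets $U\cup F$. The edge $SZ$ and the image of this column give an $S$–$Q$ path in $H-T$ that is disjoint from the image of $J_Z$. This contradicts (2).

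**Step 2.** *Every splitting adhesion set $\Sigma$ induces a 5-cycle $SABQW$, where $A,B$ are good and $W$ is bad. In particular, (†) holds.*

Let $x,y$ be clean leaves on different sides of the edge. Let $\Sigma'\subseteq\Sigma$ be a minimal set separating their parts in $H$, and fix a frame for $\Sigma$. The path $x,\omega(x),s,\omega(y),y$ shows that $S\in\Sigma'$. The corresponding path along the ties shows that $Q\in\Sigma'$. By Lemma 7(1), $\Sigma'$ has at least two good parts.

By (F2), $\Sigma'$ induces a cycle, of length at most 5. By Step 1, each of its two $S$–$Q$ arcs has an internal vertex, and if an arc has only one, that vertex is bad. So the cycle has the stated form, and $\Sigma'=\Sigma$.

Call a path $\Pi=SABQ$ of $H$ *short* if $A$ and $B$ are good. Adding $T$ gives a cycle $C(\Pi)$. By the order of the edges at $T$, this cycle has $Q^-$ and $Q^+$ on opposite sides. We call these the *left* and *right* sides of $\Pi$, respectively. In a frame for $\{A,B,Q\}$, the paths in $F\setminus\{t\}$ show that $\omega(z^-)$ is on the left side and $\omega(z^+)$ is on the right side.

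**Step 3.** *Let a splitting edge have adhesion cycle $SABQW$, put $\Pi=SABQ$, and fix a frame for the adhesion set. Suppose that $x<y$ are clean leaves and that $\omega(x),\omega(y)$ lie on different sides of the edge. Then $\omega(x)$ is on the left side of $\Pi$ and $\omega(y)$ is on the right side.*

The adhesion set separates the images of the two columns, and it induces a single cycle. By (F2), the columns lie on opposite sides of $SABQW$.

We claim that they lie on opposite sides of $C(\Pi)$. This is clear if $W=T$. Otherwise the paths $\Pi$, $SWQ$ and $STQ$ form a theta graph with three faces. By Lemma 6 with $\mathcal A=\emptyset$, the columns are joined by a path avoiding all bad parts. So they lie on the same side of the cycle $SWQT$. They must therefore lie in the two faces incident with $\Pi$, one in each. This proves the claim.

Suppose that $\omega(x)$ is on the right and $\omega(y)$ is on the left. Then the columns $\omega(z^-),\omega(x),\omega(y),\omega(z^+)$ alternate sides. Lemma 6 gives crossings in $\{A,B\}$ in three different cells, contrary to Lemma 5(3).

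**Step 4.** *Let $z$ be an inner leaf. There are distinct parts $A,A'$ and a frame for $\{A,A',Z,Q\}$ such that:*

* *(i) $SAZQ$ and $SA'ZQ$ are short paths;*
* *(ii) $\{S,A,A',Z\}$ separates $\omega(z)$ from $q$;*
* *(iii) there is a crossing in $\{A,Z\}$ to the left of $\omega(z)$, and a crossing in $\{A',Z\}$ to its right.*

*In particular, $Z$ has a site in $U$ on each side of the batch of $z$.*

Take $Y,e_1,e_2$ from Lemma 9 and a frame for $Y$. Let $\Pi_1,\Pi_2$ be the short paths in the two adhesion cycles. By Step 3, $\omega(z)$ is on the right side of $\Pi_1$ and on the left side of $\Pi_2$. So $\Pi_1\ne\Pi_2$.

By (†), $Y$ has at most three good parts. Hence the two paths share an internal vertex, and by Step 1 it has the same position on both. Thus $\Pi_1\cup\Pi_2\cup STQ$ is a theta graph. Its three faces are bounded by $C(\Pi_1)$, $C(\Pi_2)$ and a 4-cycle $D$.

Of the two faces incident with $T$, one contains $Q^-$ and is on the left side of both paths. The other contains $Q^+$ and is on the right side of both. So $\omega(z)$ lies in the face bounded by $D$. Since $\omega(z)$ has a neighbour in $S$, we get $S\in D$. Therefore

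$$\Pi_1=SABQ,\qquad \Pi_2=SA'BQ,\qquad D=SABA',$$

and $D$ separates $\omega(z)$ from $q$.

The path $\omega(z),z,\tau(z),q$ can meet the parts of $D$ only at $z$. So $Z\in\{A,A',B\}$. By Step 1, $Z$ is not adjacent to $S$, so $Z=B$. This proves (i) and (ii).

The columns $\omega(z^-),\omega(z)$ are on opposite sides of $\Pi_1$, and $\omega(z),\omega(z^+)$ are on opposite sides of $\Pi_2$. So Lemma 6 gives (iii). Each of the two crossings meets a site of $Z$. That site is connected and avoids the nodes and the frame, so it lies in the cell of the crossing. Since the batch of $z$ avoids $Z$, the last assertion follows.

**Step 5.** *Some claw is contained in one part.*

Choose four consecutive inner leaves $u<z'<z''<v$ such that $z',z''$ belong to one claw $\{c,m,z',z''\}$. Let $z\in\{z',z''\}$. Take $A,A'$ and the frame from Step 4, and put $\mathcal A=\{A,A',Z\}$.

By Lemma 5(3), only the two cells containing the crossings from (iii) contain links in $\mathcal A$. Call all other cells *free*. By Lemma 4, the three columns bounding a free cell are joined within it by paths of non-nodes avoiding $\mathcal A$.

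We claim that both crossings lie between $\omega(u)$ and $\omega(v)$. Suppose that the left crossing is to the left of $\omega(u)$. Then all upper cells between $u$ and $z$ are free, as is the cell of $quz'$. Through these cells we can go from $\omega(z)$ to the frame column of $uz'$, then to $\tau(u)$, and then to $q$. This route avoids $\mathcal A\cup\{S\}$, contrary to (ii). The argument for the right crossing is symmetric.

The claim has two consequences.

* **Neither $u$ nor $v$ lies in $\mathcal A$.** Both sites of $Z$ lie between $\omega(u)$ and $\omega(v)$. If $u\in Z$, then Step 4 applied to $u$ would give a third site, to the left of the batch of $u$. So $u\notin Z$, and likewise $v\notin Z$. By Step 1, neither leaf lies in $A$ or $A'$.
* **The column $\omega(u)$ is on the left side of both $SAZQ$ and $SA'ZQ$, and $\omega(v)$ is on the right side of both.** Indeed, Lemma 6 joins them to $\omega(z^-)$ and $\omega(z^+)$, respectively.

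Now start at $\omega(u)$, pass through $u$ to $\tau(u)$, and continue through the free cells of $quz'$, $qcz'$ and $cmz'$. We reach a frame column of $cm$, avoiding $\mathcal A$ and all bad parts. Symmetrically, $\omega(v)$ is joined to the other frame column of $cm$.

Each of $c$ and $m$ has a neighbour on both of these columns. So its part must lie on both $C(SAZQ)$ and $C(SA'ZQ)$. The only good part on both cycles is $Z$. Hence $c,m\in Z$.

This holds for both $z=z'$ and $z=z''$, so the whole claw lies in one part. That contradicts Lemma 5(1), and completes the proof of Theorem 1. ∎

## 9. Proof of Theorem 3

We use a slope-increment argument of the kind familiar from metric embeddings of diamond graphs.

Fix an integer $p\ge1$. Put $d_0=6p$ and $d_i=2d_{i-1}+2$. We define graphs $\Gamma_i$ with two terminals $x,y$, together with a partition of the other vertices.

The graph $\Gamma_0$ is an $x$–$y$ path of length $d_0$, and its interior is one part. For $i\ge1$, put $d=d_{i-1}$ and build $\Gamma_i$ as follows.

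* Take a path $x,x',\dots,y',y$ of length $d_i$. Its interior $M$ is one part.
* Take a new $d\times d$ grid. Each of its rows is one part.
* For each grid vertex $g$, attach a copy of $\Gamma_{i-1}$ with terminals $x',g$ and a copy with terminals $g,y'$. The copies keep their partitions.

Let $\Gamma=\Gamma_{4p+1}$, with its two terminals as singleton parts.

**The parts are shortest paths in $\Gamma$.** In $\Gamma_i$, give the $x$–$y$ path the heights $0,\dots,d_i$ and give all grid vertices height $d+1$. Extend this recursively to the copies, with the appropriate shifts. Height changes by at most 1 along each edge. So every path part outside the grids is a shortest path.

A path between two vertices of a grid that leaves the grid must pass through $x'$ or $y'$. It then has length at least $2d$. So the rows are shortest paths too.

**The quotient has treewidth at most 2.** We show by induction that this holds for $\Gamma_i$, with singleton terminals, even after the edge $xy$ is added. The parts $x,y,M$ form a triangle. Join $M$ to every row, so that $M$ and the rows form a fan. Each copy of $\Gamma_{i-1}$ is attached along an edge of this fan. Gluing graphs along vertices and edges preserves treewidth at most 2.

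**The layered treewidth exceeds $p$.** Suppose that $\Gamma$ has a layering $L$ and a tree-decomposition in which each bag has at most $p$ vertices in each layer. Define the *slope* of a copy of $\Gamma_i$ with terminals $x,y$ to be $\Delta/d_i$, where $\Delta=|L(x)-L(y)|$. Every slope lies in $[0,1]$.

Consider a copy with $i\ge1$. Its grid has treewidth $d$, so some bag contains more than $d$ grid vertices. Hence the grid meets more than $d/p$ layers. Let $\mu=(L(x')+L(y'))/2$. Some grid vertex $g$ satisfies $|L(g)-\mu|\ge(d/p-1)/2$. Therefore

$$\max\{|L(g)-L(x')|,\ |L(g)-L(y')|\}=\frac{|L(x')-L(y')|}{2}+|L(g)-\mu|\ge\frac{\Delta-3}{2}+\frac d{2p}.$$

Since $d\ge6p$, one of the two copies of $\Gamma_{i-1}$ at $g$ has slope at least

$$\frac{\Delta}{2d}+\frac1{2p}-\frac3{2d}\ \ge\ \frac{\Delta}{d_i}+\frac1{4p}.$$

Applying this $4p+1$ times gives a copy of slope greater than 1, a contradiction. ∎

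## References

1. T. Biedl and L. E. Ruiz Velázquez. Drawing planar 3-trees with given face areas. *Comput. Geom.* 46(3):276–285, 2013.
2. P. Bose, V. Dujmović, M. Javarsineh, P. Morin and D. R. Wood. Separating layered treewidth and row treewidth. *Discrete Math. Theor. Comput. Sci.* 24(1):#18, 2022.
3. V. Dujmović, R. Hickingbotham, P. Morin and D. R. Wood. Treewidth 3 in the product structure theorem for bounded degree graphs in minor-closed classes. arXiv:2611.24544, 2026.
4. V. Dujmović, G. Joret, P. Micek, P. Morin, T. Ueckerdt and D. R. Wood. Planar graphs have bounded queue-number. *J. ACM* 67(4):22, 2020.
5. V. Dujmović, P. Morin and D. R. Wood. Layered separators in minor-closed graph classes with applications. *J. Combin. Theory Ser. B* 127:111–147, 2017.
6. L. Merker, L. Scherzer and S. Schneider. Separating geodesic structure and product structure. *ESA 2026*; arXiv:2607.02098.
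7. M. Pilipczuk and S. Siebertz. Polynomial bounds for centered colorings on proper minor-closed graph classes. *J. Combin. Theory Ser. B* 151:111–147, 2021.
8. T. Ueckerdt, D. R. Wood and W. Yi. An improved planar graph product structure theorem. *Electron. J. Combin.* 29(2):P2.51, 2022.
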